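\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\su}{\mathcal{S}_{\infty}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\Push}{\operatorname{Push}}

\begin{document}

\title{Finite generation and stable homology of an infinite genus mapping class group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Funar and Kapoudjian that the asymptotic mapping class group $\M$ of infinite genus is finitely generated and has the stable rational homology of the mapping class groups. Finite generation comes from a gluing lemma, by which mapping classes supported on at most three adjacent pieces of the surface generate all compactly supported ones. The homology is obtained from Harer's stability theorem, a change of coordinates, and a chain complex that reduces to that of a ray.

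\vspace{0.2cm}
\noindent MSC: 57K20, 20F65, 20J06.

\noindent Keywords: mapping class group, infinite surface, Thompson group, stable homology.
\end{abstract}

\section{Introduction}

\subsection{Statements of the main results}

By Harer's theorem \cite{Ha}, the homology in a given degree of the mapping class group of a compact surface is independent of the surface once the genus is large. This stable homology is realized by a direct limit of mapping class groups, which is not finitely generated. Funar and Kapoudjian \cite{FK} found a finitely generated group $\M$ that realizes it rationally. Their group consists of the mapping classes of a tree-like surface $\su$ of infinite genus that are rigid near infinity. It is an extension of Thompson's group $V$ by the group $P\M$ of compactly supported classes. We reprove both parts of their result.

\begin{theorem}\label{fg}
The group $\M$ has a finite generating set.
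\end{theorem}

\noindent The proof in \cite{FK} starts from Gervais's generators \cite{Ge}, which include twists along curves joining arbitrarily distant handles. It sorts these into finitely many orbits by means of the braided Ptolemy--Thompson group of \cite{FK2}. Aramayona, Bux, Flechsig, Petrosyan and Wu \cite{ABFPW} later proved the stronger property $F_\infty$ from the high connectivity of certain complexes of subsurfaces, and Domingo-Zubiaga \cite{DZ} used that connectivity to write down presentations for groups of this family.

We keep from \cite{FK} the plan of finding generators of $P\M$ that fall into finitely many orbits. The simplification is that the long curves are unnecessary: since there is genus everywhere, $P\M$ is generated by classes with support of bounded size (Proposition \ref{local}). Six shifts then carry all of these from one compact subsurface.

\begin{theorem}\label{coho}
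The inclusion $P\M\subset\M$ induces an isomorphism $H_*(P\M,\Q)\cong H_*(\M,\Q)$. Hence $H_*(\M,\Q)$ is the stable rational homology of the mapping class groups.
\end{theorem}

\noindent As in \cite{FK}, we use the spectral sequence of the extension, for which two facts are needed. The first is that $V$ acts trivially on $H_*(P\M,\Q)$. In \cite{FK} this is deduced from the Madsen--Weiss theorem, the simplicity of $V$, and the residual finiteness of finitely generated linear groups; the argument is adapted in \cite{AF,ABFPW}. We replace it by one change of coordinates. The second fact is Brown's theorem \cite{Br} that $V$ is rationally acyclic, which \cite{FK} quotes and which we prove in full. Thus the only deep result used below is Harer's, which is what gives the stable homology its meaning.

The symplectic representation and the Chern class of $\M$, studied in the last two sections of \cite{FK}, are a separate subject and are not treated here.

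\subsection{Definitions}

\subsubsection{The surface $\su$ and the group $\M$}

Surfaces are oriented and homeomorphisms preserve orientation. For a compact surface $\Sigma$, we write $\Gamma(\Sigma)$ for the group of isotopy classes of homeomorphisms fixing $\partial\Sigma$ pointwise. Classes on a subsurface are extended by the identity, and we use the same notation for the resulting subgroup.

\begin{definition}
Let $W$ be the set of finite binary words beginning with $0$, $10$ or $11$. Let $Y$ be a three-holed torus with parametrized boundary circles, an upper one and two lower ones labelled $0$ and $1$. Take a copy $Y_w$ of $Y$ for each $w\in W$, and a pair of pants $Y_*$. Glue the upper circles of $Y_0,Y_{10},Y_{11}$ to the three boundary circles of $Y_*$, and the upper circle of $Y_{w\varepsilon}$ to the lower circle $\varepsilon$ of $Y_w$. The result is the surface $\su$, and $Y_*$ and the $Y_w$ are its {\em pieces}.
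\end{definition}

\noindent The adjacency graph of the pieces is the trivalent tree. A {\em block} is a connected union of finitely many pieces, and it is {\em admissible} if it contains $Y_*$. The {\em branch} at $w\in W$ is $S_w=\bigcup_u Y_{wu}$, where $u$ runs over all binary words. The {\em rigid map} $S_w\to S_{w'}$ sends each $Y_{wu}$ to $Y_{w'u}$ by the identity of $Y$. An admissible surface with $n$ boundary circles has genus $n-3$ and $n$ complementary branches.

\begin{definition}
A homeomorphism $\varphi$ of $\su$ is {\em asymptotically rigid} if there is an admissible surface $\Sigma$ such that $\varphi(\Sigma)$ is admissible and $\varphi$ is a rigid map on each branch complementary to $\Sigma$. The isotopy classes of these homeomorphisms form the group $\M$.
\end{definition}

\begin{remark}
This is the group of \cite{FK}, described by pieces in the manner of \cite{ABFPW}. In the terminology of \cite{FK}, $Y_*$ is the pair of pants at a base vertex. Each $Y_w$ is the union of another vertex pants with the edge pants and the wrist that precede it. The pants decomposition and the embedded graph used there specify the identifications between the $Y_w$. Requiring $Y_*\subset\Sigma$ does not change the group, since $\Sigma$ can always be enlarged.
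\end{remark}

\subsubsection{The extension of Thompson's group $V$}

Let $\Can=\{0,1\}^{\N}$. Two partitions of $\Can$ into cones, $u_1\Can,\dots,u_n\Can$ and $v_1\Can,\dots,v_n\Can$, define a homeomorphism $u_ix\mapsto v_ix$ of $\Can$. These homeomorphisms form {\em Thompson's group} $V$. After subdividing we may assume that all $u_i,v_i$ lie in $W$. The space of ends of $\su$ is $\Can$, the ends of $S_w$ being the cone $w\Can$.

\begin{proposition}\label{sequence}
For two partitions as above, with $u_i,v_i\in W$, some element of $\M$ maps each $S_{u_i}$ rigidly onto $S_{v_i}$. The action on ends gives an exact sequence
\[1\to P\M\to\M\to V\to 1,\]
where $P\M$ is the direct limit of the groups $\Gamma(\Sigma)$, for $\Sigma$ admissible.
\end{proposition}

\begin{proof}
The two families of branches are complementary to admissible surfaces of the same genus $n-3$. By the classification of surfaces, the rigid maps extend to a homeomorphism between these surfaces. This proves the first claim and shows that the image of $\M$ in ${\rm Homeo}(\Can)$ is $V$. A rigid map that fixes ends is the identity, so the kernel is the union of the images of the groups $\Gamma(\Sigma)$.

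Each $\Gamma(\Sigma)$ injects into $\M$ for the usual reason. Add one piece along every boundary circle of $\Sigma$ and crush each remaining branch to a point, obtaining a closed surface $\overline\Sigma$. A class of $\Gamma(\Sigma)$ that is trivial in $\M$ acts by an inner automorphism on $\pi_1(\su)$, hence on its quotient $\pi_1(\overline\Sigma)$. It is therefore trivial in $\Gamma(\overline\Sigma)$ by Baer's theorem \cite[Theorem 8.1]{FM}. Finally, $\Gamma(\Sigma)\to\Gamma(\overline\Sigma)$ is injective, because the complementary regions are one-holed tori \cite[Theorem 3.18]{FM}.
\end{proof}

\section{The proof of Theorem \ref{fg}}

We use three classical results.
\begin{itemize}
\item[(L)] {\em Lickorish's generators} (\cite{Li}, \cite[\S4.4]{FM}). Cut a closed surface $\Sigma$ of genus $g\geq1$ into a chain made of a disk, $g$ two-holed tori and a disk. Then $\Gamma(\Sigma)$ is generated by finitely many Dehn twists, each supported in one torus or in the union of two consecutive tori.
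\item[(B)] {\em Birman's sequence} (\cite[\S3.6, \S4.2]{FM}). Let $\widehat\Sigma$ be obtained from a compact connected surface $\Sigma$ by capping a boundary circle $\delta$ with a disk centred at $p$. Both maps
\[\Gamma(\Sigma)\to\Gamma(\widehat\Sigma,p)\to\Gamma(\widehat\Sigma)\]
are onto. The kernel of the first is generated by the twist along $\delta$. The kernel of the second consists of the classes $\Push(\gamma)$ that push $p$ around loops $\gamma\in\pi_1(\widehat\Sigma,p)$. One has $f\Push(\gamma)f^{-1}=\Push(f_*\gamma)$.
\item[(T)] The group $V$ is finitely generated (\cite[\S6]{CFP}).
\end{itemize}
By (L) and (B), $\Gamma(\Sigma)$ is finitely generated for every compact connected $\Sigma$ of positive genus.

\subsection{A gluing lemma}

\begin{lemma}\label{loops}
Let $R$ be a compact connected surface of positive genus, and let $z\in\partial R$. A $\Gamma(R)$-invariant subgroup of $\pi_1(R,z)$ that contains a non-separating simple loop is all of $\pi_1(R,z)$.
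\end{lemma}

\begin{proof}
By the classification of surfaces, the non-separating simple loops at $z$ form one $\Gamma(R)$-orbit, up to inversion. To see that they generate, present $R$ as a disk with bands: an interlaced pair for each handle, and a band parallel to the first one for each additional boundary circle. The cores of the bands give simple loops generating $\pi_1(R,z)$. These are non-separating, as every band is interlaced with another.
\end{proof}

The next proof follows the standard induction on boundary circles, as in \cite[Chapter 4]{FM}.

\begin{lemma}\label{glue}
Let two disjoint separating circles cut a compact connected surface $\Sigma$ into surfaces $A$, $B$, $C$, with $B$ in the middle. If $B$ has positive genus, then $\Gamma(A\cup B)$ and $\Gamma(B\cup C)$ generate $\Gamma(\Sigma)$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. We induct on the number of boundary circles of $\Sigma$. If $\Sigma$ is closed, refine the decomposition to a chain as in (L). At least one torus lies in $B$, so any two consecutive tori lie in $A\cup B$ or in $B\cup C$. Hence $H=\Gamma(\Sigma)$.

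Otherwise let $\delta$ be a boundary circle of $\Sigma$. By symmetry we may assume $\delta\subset B\cup C$. Cap it as in (B), and write $\widehat B,\widehat C$ for the resulting parts, only one of which has changed. The group $H$ contains the twist along $\delta$, and it maps onto $\Gamma(\widehat\Sigma)$ by (B) and induction. So it suffices to show that the $H$-invariant subgroup
\[L=\{\gamma\in\pi_1(\widehat\Sigma,p):\ \Push(\gamma)\text{ lies in the image of }H\}\]
is all of $\pi_1(\widehat\Sigma,p)$. By van Kampen's theorem, we need only consider loops in $\widehat B\cup\widehat C$ and loops in $A\cup\widehat B$.

A push along a loop in $\widehat B\cup\widehat C$ comes from $\Gamma(B\cup C)$, so these loops lie in $L$. If $\delta\subset B$, the same applies to $A\cup\widehat B$, and we are done. If $\delta\subset C$, move the base point along a path in $\widehat C$ to a point $z\in B\cap C$. This path is fixed by $\Gamma(A\cup B)$, so the preimage of $L$ in $\pi_1(A\cup B,z)$ is $\Gamma(A\cup B)$-invariant. It contains the loops of $B$, and among them a non-separating simple one. By Lemma \ref{loops} it is all of $\pi_1(A\cup B,z)$.
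\end{proof}

\subsection{Local generators for $P\M$}

\begin{proposition}\label{local}
The group $P\M$ is generated by the subgroups $\Gamma(Z)$, where $Z$ runs over the blocks with at most three pieces.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a block with at least four pieces, and let $A$ and $C$ be two leaves of its tree of pieces. The other pieces form a block $B$. It has positive genus, since it has at least two pieces and only $Y_*$ is planar. By Lemma \ref{glue}, $\Gamma(\Sigma)$ is generated by the groups of the two smaller blocks $A\cup B$ and $B\cup C$. Induct on the number of pieces.
\end{proof}

\subsection{The action of shifts on the generators of $P\M$}

For $r\in\{0,10,11\}$ and $\varepsilon\in\{0,1\}$, choose a {\em shift} $s_{r,\varepsilon}\in\M$ that maps $S_r$ rigidly onto $S_{r\varepsilon}$. It exists by Proposition \ref{sequence}, because each of $r\Can$ and $r\varepsilon\Can$ belongs to a partition into four cones indexed by words of $W$. Let $K$ be the union of $Y_*$ and the pieces $Y_{rv}$ with $r\in\{0,10,11\}$ and $v$ of length at most $2$.

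\begin{proof}[Proof of Theorem \ref{fg}]
Let $G$ be generated by $\Gamma(K)$, the six shifts, and lifts of finitely many generators of $V$. Then $G$ is finitely generated and maps onto $V$. By Proposition \ref{local}, it remains to show that $\Gamma(Z)\subset G$ for each block $Z$ with at most three pieces.

If $Y_*\subset Z$, then $Z\subset K$. Otherwise let $Y_{ru}$ be the piece of $Z$ closest to $Y_*$, with $u=\varepsilon_1\cdots\varepsilon_k$. Every piece of $Z$ has the form $Y_{ruv}$ with $v$ of length at most $2$. The element $s=s_{r,\varepsilon_1}\cdots s_{r,\varepsilon_k}$ of $G$ sends $Y_{rv}$ to $Y_{ruv}$ for all $v$. Thus $Z\subset s(K)$, and $\Gamma(Z)\subset s\,\Gamma(K)s^{-1}\subset G$.
\end{proof}

\section{The rational homology of $\M$}

\subsection{The action of $V$ on the stable homology}

We use Harer's theorem in the following form (\cite{Ha}; see also \cite[Theorem 1.1]{Wa}).
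\begin{itemize}
\item[(H)] For each $q$ there is $h(q)$ with this property. If $R\subset{\rm int}\,\Sigma$ are compact connected surfaces with non-empty boundary and $R$ has genus at least $h(q)$, then $H_q(\Gamma(R),\Z)\to H_q(\Gamma(\Sigma),\Z)$ is an isomorphism.
\end{itemize}
The common value is the $q$-th {\em stable homology group}. The change of coordinates in the next proof is a familiar device in homological stability. What matters here is that $R$ has only one boundary circle, so that it does not separate the ends of $\su$.

\begin{lemma}\label{trivial}
The group $H_q(P\M,\Z)$ is the $q$-th stable homology group, and conjugation by $\M$ acts trivially on it.
\end{lemma}

\begin{proof}
Choose a compact connected $R\subset\su$ of genus at least $h(q)$ with one boundary circle. Homology commutes with direct limits, so by (H) the map $H_q(\Gamma(R),\Z)\to H_q(P\M,\Z)$ is an isomorphism.

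Let $\varphi$ be asymptotically rigid, and let $\Sigma$ be an admissible surface containing $R$ and $\varphi(R)$ in its interior. The complements of $R$ and $\varphi(R)$ in $\Sigma$ are connected, with the same genus and the same number of boundary circles. Hence $\varphi|_R$ extends to a homeomorphism $f$ of $\Sigma$ fixing $\partial\Sigma$ pointwise. Conjugation by $\varphi$ and conjugation by $f\in P\M$ agree on $\Gamma(R)$. Since inner automorphisms act trivially on homology, $\varphi$ fixes the image of $H_q(\Gamma(R),\Z)$, which is all of $H_q(P\M,\Z)$.
\end{proof}

\subsection{The rational homology of $V$}

The idea of computing $H_*(V,\Q)$ from an action with finite stabilizers on a complex of bases is Brown's \cite{Br}. We apply it to the cube complex of Stein and Farley \cite{St,Fa}, where both the contraction and the chain complex can be written down directly.

A {\em brick} is a map $b:\Can\to\Can$ of the form $x\mapsto g(wx)$, with $g\in V$ and $w$ a finite word. It is {\em standard} if it has the form $x\mapsto wx$. Its {\em halves} are the bricks $x\mapsto b(0x)$ and $x\mapsto b(1x)$. A {\em basis} is a finite set of bricks whose images partition $\Can$. The standard bricks given by the $2^N$ words of length $N$ form a basis $E_N$. The group $V$ acts on bricks by composition, compatibly with halving.

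Halving a brick to sufficient depth produces only standard bricks, by the definition of $V$. This has two consequences.
\begin{itemize}
\item[(a)] For all large $N$, a given basis can be turned into $E_N$ by successively replacing bricks with their halves.
\item[(b)] Every bijection $b\mapsto b'$ between two bases is induced by a unique element of $V$, namely $b(x)\mapsto b'(x)$.
\end{itemize}

Let $X$ be the set of bases with a weight in $[0,1]$ on each brick, where a brick of weight $1$ is identified with its two halves, both of weight $0$. For a basis $\beta$ and a subset $\sigma\subset\beta$, the weightings of $\beta$ that vanish outside $\sigma$ form a cube $(\beta,\sigma)\cong[0,1]^\sigma$. These cubes make $X$ a CW complex on which $V$ acts.

\begin{lemma}\label{contractible}
The complex $X$ is contractible.
\end{lemma}

\begin{proof}
Let $X_N$ be the union of the cubes $(\beta,\sigma)$ such that $\beta$ can be turned into $E_N$ by halvings that include those of all the bricks of $\sigma$. These subcomplexes increase with $N$, and they exhaust $X$ by (a). It suffices to contract $X_N$.

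Let every weight grow at unit speed, replacing a brick by its halves when its weight reaches $1$, except that the bricks of $E_N$ keep weight $0$. Any brick outside $E_N$ that occurs must be halved on the way to $E_N$, so this flow stays in $X_N$. It respects the identifications, and it is piecewise linear in the weights and in time, hence continuous. Fewer than $2^N$ halvings lead to $E_N$, so at time $2^N$ every point has reached the vertex $E_N$.
\end{proof}

\begin{proposition}[Brown]\label{brown}
$H_p(V,\Q)=0$ for all $p>0$.
\end{proposition}

\begin{proof}
The stabilizer of a cube $(\beta,\sigma)$ is finite, since it permutes $\beta$ faithfully. The cellular chain groups $C_k(X,\Q)$ are therefore sums of modules induced from finite subgroups, and so are projective over $\Q V$. By Lemma \ref{contractible} they form a resolution of $\Q$. Thus $H_*(V,\Q)$ is the homology of the complex of coinvariants $C_*(X,\Q)_V$.

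If $|\sigma|\geq2$, then by (b) some element of $V$ exchanges two bricks of $\sigma$ and fixes the rest of $\beta$. It acts on the cube as a reflection, so the cube equals its own negative in the coinvariants and vanishes there. Again by (b), for each $n=|\beta|\geq1$ there is one orbit $v_n$ of vertices and one orbit $e_n$ of edges $(\beta,\{b\})$. Orienting edges by increasing weight, an orientation which $V$ preserves, we have
\[\partial e_n=v_{n+1}-v_n.\]
So $C_*(X,\Q)_V$ is the chain complex of a ray.
\end{proof}

\subsection{The proof of Theorem \ref{coho}}

\begin{proof}
By Lemma \ref{trivial}, the Lyndon--Hochschild--Serre spectral sequence of the extension in Proposition \ref{sequence} has
\[E^2_{p,q}=H_p\bigl(V,H_q(P\M,\Q)\bigr)=H_p(V,\Q)\otimes H_q(P\M,\Q).\]
By Proposition \ref{brown} this vanishes for $p>0$. The edge map $H_q(P\M,\Q)\to H_q(\M,\Q)$ is therefore an isomorphism, and its source is the stable rational homology by Lemma \ref{trivial}.
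\end{proof}

\begin{remark}
Lemma \ref{trivial} holds over $\Z$. If Proposition \ref{brown} is replaced by the deeper theorem of Szymik and Wahl \cite{SW} that $H_p(V,\Z)=0$ for $p>0$, the same proof gives the integral form of Theorem \ref{coho}, as in \cite{ABFPW}.
\end{remark}

\end{document}
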